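\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\usepackage{enumitem}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Sch}{\mathcal{S}}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the new way identity for the $n$-fold cover of $SL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $n\geq 3$ be odd. Liu has shown that, for suitable sections, a Whittaker coefficient of the generalized doubling integral for the $n$-fold cover of $SL_2$ equals a new way type integral, built from a theta series and an Eisenstein series on the $2n$-fold cover of $Sp_{2n}$. We give a short proof of this identity. It consists of $n$ applications of the Poisson summation formula and one unfolding, and it involves no cocycle computation. We also verify that the resulting sections are nonzero.
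\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

An automorphic $L$-function may have several integral representations which look unrelated. For the standard $L$-function of a symplectic group, Piatetski-Shapiro and Rallis found both the doubling integral \cite{PS-R1} and the new way integral \cite{PS-R2}. Ginzburg and Soudry \cite{G-S2} showed that the second can be derived from the first by taking a Fourier coefficient on one of the two copies of the group. Starting instead from the generalized doubling integral of \cite{C-F-G-K1}, they found a new way integral for $Sp_4\times GL_2$. It was analyzed by Yan \cite{Y} and extended to higher rank by Jin and Yan \cite{J-Y}.

Doubling integrals also exist on covering groups \cite{C-F-G-K2,K}, and Liu \cite{L} recently applied the procedure of Ginzburg and Soudry to the $n$-fold cover of $SL_2$, $n$ odd. The main result, \cite[Theorem 1]{L}, is an identity
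\begin{equation}\label{eq:intro}
\int\limits_{[SL_2^{(n)}]}\varphi(g)\,K(f_s)(g)\,dg=\int\limits_{[SL_2^{(n)}]}\varphi(g)\,K'(\phi',f'_s)(g)\,dg .
\end{equation}
Here $\varphi$ is a cusp form, and $K(f_s)$ is a Whittaker coefficient of the doubling kernel, which is made from an Eisenstein series on $Sp_{4n}^{(n)}(\A)$. The function $K'(\phi',f'_s)$ pairs an Eisenstein series on $Sp_{2n}^{(2n)}(\A)$ with the theta series of a given Schwartz function $\phi'$. The assertion is that \eqref{eq:intro} holds for nontrivial choices of the sections $f_s$ and $f'_s$.

The proof in \cite{L} uses two root exchanges separated by a conjugation, Ikeda's method, the collapse of a theta integral, and the unfolding of a Fourier--Jacobi coefficient. The unfolding depends on two further sections. One is a computation with the global cocycle, which is singled out there as the main new difficulty. The other relates an auxiliary integral to a unipotent orbit by more root exchanges.

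In this paper we prove that the two kernels in \eqref{eq:intro} are equal, for the same family of sections $f'_s$ as in \cite{L}. Three observations shorten the argument.
\begin{enumerate}[label=\arabic*.]
\item Everything before the unfolding is Poisson summation. We write down unipotent groups $B_1,\dots,B_n$ whose characters are given by a single formula. The coefficient along $B_1$ is $K$. One Poisson summation leads from $B_i$ to $B_{i+1}$, and one more, in a single variable, leads from $B_n$ to $K'$.
\item The cocycle computation is unnecessary. Its purpose is to rule out a twist by a character of order dividing $n$. Such a twist is right translation by a rational scalar matrix, so it does not change the inducing representation.
\item The auxiliary integral vanishes by a short induction, because theta representations of $GL_k^{(n)}$ are not generic for $k>n$.
\end{enumerate}

Several ingredients are borrowed. The section $f'_s$ comes from a Fourier--Jacobi coefficient as in \cite{I,G-S1,L}, and Section~\ref{sec:descent} is a coordinate-free version of their unfolding. The passage from $B_i$ to $B_{i+1}$ is a form of the root exchange of \cite[\S 7.1]{G-R-S}. We prove it by Weil's observation \cite{W1} that a theta series can be written in either polarization, and we use the Dixmier--Malliavin theorem as in \cite[Lemma 1]{G-S2}. A similar chain of groups occurs in the model transition for Speh representations of Lapid and Mao \cite{L-M}. The restriction map in Section~\ref{sec:theta} is taken from \cite[Lemma 3]{L}, and formula \eqref{eq:product} is a variant of \cite[Lemma 1.1]{I}.

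No result of \cite{L} is used. Besides standard facts on covers, Eisenstein series and the Weil representation, we quote the Dixmier--Malliavin theorem and the three known properties of the inducing data listed in Section~\ref{sec:speh}. The evaluation of the doubling side as an $L$-function \cite[Theorem 2]{L} is a separate result, which we do not reprove. Remark~\ref{rem:L} explains why it applies to our sections.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} states the theorem and carries out the Poisson summations, and Section~\ref{sec:descent} contains the unfolding. Section~\ref{sec:nonzero} treats ramification and nonvanishing. Two short lemmas from Section~\ref{sec:descent} are proved in Section~\ref{sec:lemmas}.

\section{Notation and Background}\label{sec:prelim}

\subsection{Symplectic Groups}
Throughout, $n\geq3$ is odd, $F$ is a number field containing $\mu_{2n}$, and $\psi$ is a nontrivial character of $F\backslash\A$. We write $[X]$ for the automorphic quotient of a group $X$, and give it volume one if $X$ is unipotent. Let $J_k$ be the anti-diagonal permutation matrix of size $k$, and put $m^\ast=J_k\,{}^tm^{-1}J_k$ for $m\in GL_k$.

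The group $H=Sp_{4n}$ acts on column vectors and preserves the form $\langle\ ,\ \rangle$ with matrix $\left(\begin{smallmatrix}&J_{2n}\\-J_{2n}&\end{smallmatrix}\right)$. Let $e_1,\dots,e_{4n}$ be the standard basis. For $k\leq 2n$ put $e_k^\ast=e_{4n+1-k}$, so that $\langle e_k,e_k^\ast\rangle=1$. We rename
\[
(e_1,\dots,e_{2n})=(a_1,b_1,a_2,b_2,\dots,a_{n-1},b_{n-1},a_n,p),\qquad\text{and put } b_n=a_n^\ast .
\]
For basis vectors $e,e'$ and $h\in H$, the entry $h_{e,e'}$ is the coefficient of $e$ in $he'$.

Let $H'=Sp_{2n}\subset H$ be the symplectic group of the space $W'$ with ordered basis
\[
b_1,\dots,b_{n-1},\,p,\,p^\ast,\,b_{n-1}^\ast,\dots,b_1^\ast,
\]
and let $G=SL_2\subset H'$ be that of $\spn(p,p^\ast)$. The Siegel parabolic subgroups $Q\subset H$ and $Q'\subset H'$ are the stabilizers of $L_0=\spn(e_1,\dots,e_{2n})$ and $L'=\spn(b_1,\dots,b_{n-1},p)$. We identify their Levi parts with $GL_{2n}$ and $GL_n$. We need the unipotent radicals of the stabilizers of three isotropic flags:
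\begin{align*}
U&\subset H, &&\text{for the flag }\spn(a_1,b_1,\dots,a_k,b_k), &&1\leq k\leq n-1;\\
U_a&\subset H, &&\text{for the flag }A_k=\spn(a_1,\dots,a_k), &&1\leq k\leq n;\\
U_b&\subset H', &&\text{for the flag }\spn(b_1,\dots,b_k), &&1\leq k\leq n-1.
\end{align*}
In \cite{L}, $U$ is called $U_{2^{n-1},4n}$ and $U_b$ is called $U_{1^{n-1},2n}$.

\subsection{The Covers}
The covers are those of \cite[\S 2]{K}. They split over the rational points and over the adelic points of unipotent $F$-subgroups. The rational or adelic points of a unipotent or symplectic group are generated by divisible subgroups, so they have no nontrivial homomorphism to $\mu_{2n}$. Hence all these splittings are unique. In particular they agree on common subgroups of this kind and are compatible with conjugation, and we omit them from the notation.

The preimages of $H'(\A)$ and $G(\A)$ in $Sp_{4n}^{(n)}(\A)$ are $Sp_{2n}^{(n)}(\A)$ and $SL_2^{(n)}(\A)$ \cite{B-L-S}, and these identifications are unique for the same reason. Since $n$ is odd, $Sp_{2n}^{(2n)}(\A)$ is the fibre product of the $n$-fold and the double cover of $H'(\A)$, through $\epsilon\mapsto(\epsilon^2,\epsilon^n)$. We regard functions on either of these as functions on $Sp_{2n}^{(2n)}(\A)$. Finally, $GL_k^{(n)}(\A)$ is the preimage of the Siegel Levi subgroup in $Sp_{2k}^{(n)}(\A)$.

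\subsection{The Inducing Data}\label{sec:speh}
Let $\tau$ be the genuine irreducible automorphic representation of $GL_1^{(n)}(\A)$ attached to a unitary Hecke character. Let $\Theta_k$ be the theta representation of $GL_k^{(n)}(\A)$ generated by the multi-residues, at $\zeta_j=(k+1-2j)/2n$, of the Eisenstein series induced from $\tau|\cdot|^{\zeta_1}\otimes\dots\otimes\tau|\cdot|^{\zeta_k}$. We work with smooth vectors. The representations $\Theta_{GL_n^{(n)}(\A)}$ and $\Delta(\Theta_{GL_n^{(n)}(\A)},2)$ of \cite{L} are $\Theta_n$ and an irreducible summand $\Delta$ of $\Theta_{2n}$. We use the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item Take the constant term of a form in $\Theta_{2n}$ along the standard parabolic subgroup of type $(k,2n-k)$. As a function on the first block it lies in $\Theta_k|\det|^{(2n-k)(n-1)/2n}$, and as a function on the second block it lies in $\Theta_{2n-k}|\det|^{-k(n-1)/2n}$.
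\item If $k>n$, the Whittaker coefficients of $\Theta_k$ vanish.
\item The Fourier coefficient along the unipotent radical of type $(2,\dots,2)$, with the character $\psi(\sum_j\operatorname{tr}v_{j,j+1})$, is not identically zero on $\Delta$.
\end{enumerate}
Property (T1) is the usual periodicity of theta representations; see \cite[\S 3]{K}, and \cite{K-P,C} for the Kazhdan--Patterson covers. It is read off from the constant term formula \cite[II.1.7]{M-W}: only the longest Weyl element survives the multi-residue, so the only remaining term is the one in which the first block carries the last $k$ exponents. Property (T2) already holds at each unramified place \cite[Proposition 3.5]{Ga}. Property (T3) is part of \cite[Theorem 54]{K}, and is needed only for nonvanishing.

Let $I(s)$ be the representation of $Sp_{4n}^{(n)}(\A)$ induced from $\Delta|\det|^s$ on $Q$. Induction is normalized, and vectors are viewed as complex valued functions. A \emph{section} $f_s$ of $I(s)$ is always smooth and holomorphic in $s$, and $E(f_s)$ is its Eisenstein series. We take $\mathrm{Re}(s)$ large, so that the series converges absolutely. Our identities then persist under meromorphic continuation.

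Let $\rho$ denote right translation. The sections of a given level form a smooth Fr\'echet representation of moderate growth of $H(F_\infty)$. So if $X$ is a polynomial map from affine $k$-space to a unipotent subgroup and $\alpha\in\Sch(\A^k)$, then
\[
\rho_X(\alpha)f_s=\int_{\A^k}\alpha(\xi)\,\rho(X(\xi))f_s\,d\xi
\]
is again a section. If $X$ is a homomorphism, the theorem of Dixmier and Malliavin \cite{D-M} says that every section is a finite sum of sections of this form.

\subsection{Two Weil Representations}\label{sec:weil}
For $u\in U_a$, let $(x,y)$ be the part of row $a_n$ in the columns of $W'$, cut into two rows of length $n$, and let $z=u_{a_n,a_n^\ast}$. We let $\omega$ be the Weil representation of $U_a(\A)\rtimes Sp_{2n}^{(2)}(\A)$ on $\Sch(\A^n)$, twisted by a character of $U_a(\A)$ as follows:
\begin{align}
\omega(u)\phi(\xi)&=\psi\Big(\sum_{k=1}^{n-1}u_{a_k,a_{k+1}}+z+(2\xi+x)J_n\,{}^ty\Big)\,\phi(\xi+x),\label{eq:weil1}\\
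\omega(q)\phi(\xi)&=\gamma_\psi(q)^{-1}|\det m|^{1/2}\,\psi\big(\xi m'J_n\,{}^t(\xi m)\big)\,\phi(\xi m).\label{eq:weil2}
\end{align}
Here $q$ lies over $\left(\begin{smallmatrix}m&m'\\&m^\ast\end{smallmatrix}\right)\in Q'(\A)$, and $\gamma_\psi$ is the Weil factor, viewed as a genuine character and normalized by \eqref{eq:weil2}. Let $I'(s)$ be the representation of $Sp_{2n}^{(2n)}(\A)$ induced from $\Theta_n\gamma_\psi|\det|^s$ on $Q'$, and write $E'(f'_s)$ for its Eisenstein series.

For $v\in U_b$, let $x,y,z$ be the entries of row $b_{n-1}$ in the columns $p,p^\ast,b_{n-1}^\ast$. We let $\omega'$ be the twisted Weil representation of $U_b(\A)\rtimes SL_2^{(2)}(\A)$ on $\Sch(\A)$ with
\begin{equation}\label{eq:weil3}
\omega'(v)\phi'(\zeta)=\psi\Big(-\sum_{k=1}^{n-2}v_{b_k,b_{k+1}}+\tfrac14\big(z+(2\zeta+x)y\big)\Big)\,\phi'(\zeta+x).
\end{equation}
The two theta series are
\[
\theta^\phi(j)=\sum_{\xi\in F^n}\omega(j)\phi(\xi),\qquad \vartheta^{\phi'}(j)=\sum_{\zeta\in F}\omega'(j)\phi'(\zeta).
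\]
In the notation of \cite{L}, $\vartheta^{\phi'}(vg)=\theta_2^{\phi'}(l'(v)g)\,\psi^{-1}_{\hat U_{1^{n-1},2n}}(v)$.

\section{The Main Theorem}\label{sec:main}

\subsection{The Two Integrals}
For $u\in U(\A)$ put $\psi_U(u)=\psi\big(\sum_{k=1}^{n-1}(u_{a_k,a_{k+1}}+u_{b_k,b_{k+1}})\big)$. This is the character of the doubling integral, and $G$ is the second copy of $SL_2$ in its stabilizer. Let $\sigma(c)$ be the image of $\left(\begin{smallmatrix}1&c\\&1\end{smallmatrix}\right)$ in the first copy. Thus $\sigma(c)$ is the element of the standard Levi subgroup $GL_2^{n-1}\times Sp_4$ which fixes $p$, $p^\ast$ and all $a_k$, and sends $b_k$ to $b_k+ca_k$ for $1\leq k\leq n$. For $g\in SL_2^{(n)}(\A)$ define
\begin{align*}
K(f_s)(g)&=\int\limits_{F\backslash\A}\int\limits_{[U]}E(f_s)(u\,\sigma(c)\,g)\,\psi_U^{-1}(u)\,\psi^{-1}(c)\,du\,dc,\\
K'(\phi',f'_s)(g)&=\int\limits_{[U_b]}\vartheta^{\phi'}(vg)\,E'(f'_s)(vg)\,dv .
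\end{align*}
In the second formula $g$ is lifted to the $2n$-fold cover. The lift does not matter, since both factors change sign under $-1\in\mu_{2n}$. With these kernels, and with $\varphi$ an anti-genuine cusp form, the two sides of \eqref{eq:intro} are the two integrals of \cite[Theorem 1]{L}.

\begin{theorem}\label{thm}
Let $\phi'\in\Sch(\A)$. Take any section $f^\circ_s$ of $I(s)$ and any $\phi\in\Sch(\A^n)$, and let $f'_s$ be the section of $I'(s)$ attached to them by \eqref{eq:fprime} below. Then there is a section $f_s$ of $I(s)$ such that
\begin{equation}\label{eq:kernel}
K(f_s)=K'(\phi',f'_s).
\end{equation}
Consequently \eqref{eq:intro} holds for every anti-genuine cusp form $\varphi$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $S$ be a finite set of places, containing the archimedean places and those dividing $2n$, outside which $\psi$ and $\tau$ are unramified. Suppose that outside $S$ the section $f_s^\circ$ is spherical and $\phi,\phi'$ are the characteristic functions of the integral points. Then $f_s$ can be taken spherical outside $S$.
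\item If $\phi'\neq0$, then $f^\circ_s$ and $\phi$ can be chosen so that \eqref{eq:kernel} is nonzero. In particular $f_s\neq0$ and $f'_s\neq0$. If the left side of \eqref{eq:intro} is nonzero for a given $\varphi$ and some section, then they can be chosen so that both sides of \eqref{eq:intro} are nonzero.
\end{enumerate}
\end{theorem}

\subsection{A Chain of Unipotent Groups}
Let $M=\spn(a_1,\dots,a_n,b_1,\dots,b_n)$. Its radical $M_0$ is spanned by the $a_k,b_k$ with $k<n$, and $M^\perp=M_0\oplus\spn(p,p^\ast)$. For $1\leq i\leq n$, order the basis of $M$ as
\begin{equation}\label{eq:order}
a_1,\dots,a_i,\quad b_1,\dots,b_i,\quad a_{i+1},b_{i+1},\ \dots,\ a_n,b_n .
\end{equation}
Let $T_i$ be the group of all $u\in H$ which preserve $M$, act on it by an upper triangular unipotent matrix in the order \eqref{eq:order}, and fix $p$ and $p^\ast$ modulo $M_0$. It is unipotent. For $u\in T_i$ put
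\[
c(u)=u_{a_n,b_n},\qquad d(u)=\sum_{k=1}^{n-1}u_{b_k,a_{k+1}},\qquad
\chi(u)=\sum_{k=1}^{n-1}\big(u_{a_k,a_{k+1}}+u_{b_k,b_{k+1}}\big)+c(u)-c(u)d(u).
\]
These formulas do not depend on $i$. Define
\[
B_i=\{u\in T_i:\ u_{a_i,b_k}=0\text{ for }k<i,\quad u_{a_k,b_k}=c(u)\text{ for }k\geq i\}.
\]
The group $G$ acts trivially on $M$, so conjugation by $G$ preserves $B_i$ and $\chi$.

For $i<n$ let $C_i=\{u\in T_i: u_{a_k,b_k}=c(u)\text{ for }k>i\}$. This is a group, because the entries involved lie just above the diagonal. To $u\in C_i$ we attach a row, a column and an upper triangular unipotent matrix, all of size $i$:
\[
x(u)=\big(u_{a_i,b_1},\dots,u_{a_i,b_{i-1}},\,u_{a_i,b_i}-c(u)\big),\quad
y(u)=(u_{b_k,a_{i+1}})_{k\leq i},\quad m(u)=(u_{b_k,b_l})_{k,l\leq i}.
\]

\begin{lemma}\label{lem:chain}
For $i<n$, the map
\[
u\mapsto\begin{pmatrix}1&x(u)&\chi(u)\\&m(u)&y(u)\\&&1\end{pmatrix}
\]
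is a homomorphism on $C_i$. We have $B_i=\{u\in C_i:x(u)=0\}$ and $B_{i+1}=\{u\in C_i:y(u)=0\}$. In particular $B_1,\dots,B_n$ are groups, and $\chi$ is additive on each of them.
\end{lemma}
\begin{proof}
Let $u,u'\in C_i$, and write $x=x(u)$, $x'=x(u')$, and so on. Multiply in the order \eqref{eq:order}. The functions $c$ and $d$ are additive, $m(uu')=mm'$, and $y(uu')=y+my'$. Also $x(uu')=x'+xm'$, because the last row of $m'$ is $(0,\dots,0,1)$. The cross terms in $\sum_k\big((uu')_{a_k,a_{k+1}}+(uu')_{b_k,b_{k+1}}\big)$ are
\[
\sum_{k\leq i}u_{a_i,b_k}u'_{b_k,a_{i+1}}+\sum_{i<k<n}c\,u'_{b_k,a_{k+1}}+\sum_{i\leq k<n}u_{b_k,a_{k+1}}\,c'=xy'+cd'+dc'.
\]
The term $-cd$ in $\chi$ cancels the last two, so $\chi(uu')=\chi+\chi'+xy'$.

The description of $B_i$ is its definition. The orders for $i$ and $i+1$ differ only in the position of $a_{i+1}$ relative to $b_1,\dots,b_i$. Hence $T_i\cap T_{i+1}$ is cut out in $T_i$ by $u_{b_k,a_{i+1}}=0$ for $k\leq i$, and in $T_{i+1}$ by $u_{a_{i+1},b_k}=0$ for $k\leq i$. This gives the description of $B_{i+1}$.
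\end{proof}

For $h\in Sp_{4n}^{(n)}(\A)$ put
\[
K_i(f_s)(h)=\int\limits_{[B_i]}E(f_s)(bh)\,\psi(-\chi(b))\,db .
\]
The group $B_1$ consists of the products $u\sigma(c)$ with $u\in U$, and $\psi(\chi(u\sigma(c)))=\psi_U(u)\psi(c)$. Therefore
\begin{equation}\label{eq:K1}
K(f_s)=K_1(f_s)\quad\text{on }SL_2^{(n)}(\A).
\end{equation}

Let $C$ be a unipotent group containing $B_i$. Let $\kappa$ be a function on $C(\A)$ such that $\kappa(bu)=\psi(-\chi(b))\kappa(u)$ for $b\in B_i(\A)$, and such that $|\kappa|$ is integrable on $B_i(\A)\backslash C(\A)$. Since $[C]$ is compact, we may collapse summation and integration to get
\begin{equation}\label{eq:unfold}
\int\limits_{[C]}E(f_s)(uh)\sum_{\gamma\in B_i(F)\backslash C(F)}\kappa(\gamma u)\,du=\int\limits_{B_i(\A)\backslash C(\A)}\kappa(u)\,K_i(f_s)(uh)\,du .
\end{equation}

\subsection{Moving Along the Chain}
\begin{proposition}\label{prop:chain}
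The space of functions on $SL_2^{(n)}(\A)$ of the form $K_i(f_s)$, with $f_s$ a section, does not depend on $i$.
\end{proposition}
\begin{proof}
Fix $i<n$. For a row $\xi$ and a column $\eta$ of size $i$, let $X(\xi)$ and $Y(\eta)$ be the elements of the Levi subgroup $GL_{2n}$ which differ from the identity only in the entries $X(\xi)_{a_i,b_k}=\xi_k$ and $Y(\eta)_{b_k,a_{i+1}}=\eta_k$, for $k\leq i$. They lie in $C_i$ and commute with $SL_2^{(n)}(\A)$. By Lemma~\ref{lem:chain}, the $X(\xi)$ represent $B_i\backslash C_i$, and the $Y(\eta)$ represent $B_{i+1}\backslash C_i$.

Let $\alpha\in\Sch(\A^i)$, and let $\hat\alpha(\eta)=\int\alpha(\xi)\psi(-\xi\eta)\,d\xi$. For $u\in C_i(\A)$, with coordinates $x,y,m,\chi$, put
\[
\kappa_1(u)=\psi(-\chi)\,\alpha(x),\qquad \kappa_2(u)=\psi(-\chi+xm^{-1}y)\,\hat\alpha(m^{-1}y).
\]
By Lemma~\ref{lem:chain}, these functions satisfy the hypothesis of \eqref{eq:unfold} for $B_i$ and $B_{i+1}$ respectively, and
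\begin{align*}
\kappa_1(X(\xi)u)&=\psi(-\chi-\xi y)\,\alpha(x+\xi m),\\
\kappa_2(Y(\eta)u)&=\psi\big(-\chi+xm^{-1}(y+\eta)\big)\,\hat\alpha\big(m^{-1}(y+\eta)\big).
\end{align*}
Since $\det m=1$, the second line is the Fourier transform in $\xi$ of the first. By Poisson summation their sums over $F^i$ agree. So the left side of \eqref{eq:unfold}, with $C=C_i$, is the same for $\kappa_1$ and $\kappa_2$. Comparing the right sides at $h=g\in SL_2^{(n)}(\A)$ gives
\begin{equation}\label{eq:step}
K_i\big(\rho_X(\alpha)f_s\big)(g)=K_{i+1}\big(\rho_Y(\hat\alpha)f_s\big)(g).
\end{equation}
Every section is a finite sum of sections of the form $\rho_X(\alpha)f_s$, and also a finite sum of sections of the form $\rho_Y(\hat\alpha)f_s$. The proposition follows.
\end{proof}

\begin{remark}
For $n\geq5$, the two groups in the second root exchange of \cite[\S 3.2]{L} contain opposite root subgroups. That exchange therefore also has to be read as a sequence of steps.
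\end{remark}

\subsection{The Product of the Theta Series}\label{sec:theta}
Put $C_n=U_aU_b$, and extend $\omega'$ and $\vartheta^{\phi'}$ to $C_n(\A)\rtimes SL_2^{(2)}(\A)$ by letting $U_a(\A)$ act trivially.

\begin{proposition}\label{prop:theta}
Given $f^\circ_s$, $\phi$ and $\phi'$, there is a section $f^\sharp_s$ such that, for all $g\in SL_2^{(n)}(\A)$,
\begin{equation}\label{eq:theta}
\int\limits_{[C_n]}E(f^\circ_s)(ug)\,\vartheta^{\phi'}(ug)\,\overline{\theta^\phi(ug)}\,du=K_n(f^\sharp_s)(g).
\end{equation}
\end{proposition}
\begin{proof}
We have $U_b\subset B_n\subset C_n$. An element of $U_a$ lies in $B_n$ exactly when it preserves $M^\perp$. In the coordinates of \eqref{eq:weil1}, this means that $x=0$ and $y_1=0$. Define
\[
\res:\Sch(\A^n)\to\Sch(\A),\qquad \res\phi(\zeta)=\phi(\xi_\zeta),\qquad\xi_\zeta=\tfrac12(0,\dots,0,1,\zeta).
\]
We claim that
\begin{equation}\label{eq:res}
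\res\circ\,\omega(bg)=\psi(\chi(b))\;\omega'(bg)\circ\res,\qquad b\in B_n(\A),\ g\in SL_2^{(2)}(\A).
\end{equation}
For $b\in U_a\cap B_n$ this follows from \eqref{eq:weil1}, because $2\xi_\zeta J_n\,{}^ty=y_2$, and $y_2$ equals the $(b_{n-1},b_n)$ entry of $b$. For $b=\left(\begin{smallmatrix}m&m'\\&m^\ast\end{smallmatrix}\right)\in U_b$, with $x,y,z$ as in \eqref{eq:weil3}, we have $\xi_\zeta m=\xi_{\zeta+x}$ and $\xi_\zeta m'=\frac12(y,\,z+\zeta y,\,\dots)$. So the phase in \eqref{eq:weil2} is $\psi\big(\frac14(z+(2\zeta+x)y)\big)$, as required. Finally, $\omega(g)$ acts on the last variable only. It therefore induces, through $\res$, a genuine action of $SL_2^{(2)}(\A)$ on $\Sch(\A)$ compatible with \eqref{eq:weil3}. By the uniqueness of the Weil representation this action is $\omega'$. This proves \eqref{eq:res}.

For $j\in C_n(\A)\rtimes SL_2^{(2)}(\A)$ put
\[
\kappa(j)=\int_\A\omega'(j)\phi'(\zeta)\;\overline{\omega(j)\phi(\xi_\zeta)}\,d\zeta .
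\]
Since $\omega'$ is unitary, \eqref{eq:res} gives $\kappa(bgj)=\psi(-\chi(b))\kappa(j)$.

Consider the Heisenberg subgroup of $U_a$, whose elements differ from the identity only in row $a_n$ and column $a_n^\ast$. In the coordinates $(x,y,z)$, let $Z(\xi,\eta)$ be the product $(0,(\eta,0,\dots,0),0)\cdot(\xi,0,0)$. These elements represent $B_n\backslash C_n$, and by \eqref{eq:weil1}
\begin{equation}\label{eq:beta}
\beta(\xi,\eta):=\kappa(Z(\xi,\eta))=\int_\A\phi'(\zeta)\,\overline{\phi(\xi+\xi_\zeta)}\,\psi(-\zeta\eta)\,d\zeta .
\end{equation}
This is a Schwartz function on $\A^{n+1}$. Poisson summation in $\eta$ gives
\[
\sum_{\xi\in F^n}\sum_{\eta\in F}\beta(\xi,\eta)=\sum_{\zeta\in F}\phi'(\zeta)\sum_{\xi\in F^n}\overline{\phi(\xi+\xi_\zeta)}=\vartheta^{\phi'}(1)\,\overline{\theta^\phi(1)} .
\]
Applying this to $\omega'(j)\phi'$ and $\omega(j)\phi$, we get
\begin{equation}\label{eq:product}
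\sum_{\gamma\in B_n(F)\backslash C_n(F)}\kappa(\gamma j)=\vartheta^{\phi'}(j)\,\overline{\theta^\phi(j)} .
\end{equation}
By \eqref{eq:unfold}, the left side of \eqref{eq:theta} is therefore
\[
\int\limits_{B_n(\A)\backslash C_n(\A)}\kappa(ug)\,K_n(f^\circ_s)(ug)\,du=\int\limits_{B_n(\A)\backslash C_n(\A)}\kappa(u)\,K_n(f^\circ_s)(gu)\,du .
\]
Here we made the measure preserving substitution $u\mapsto gug^{-1}$ and used $\kappa(gu)=\kappa(u)$. So \eqref{eq:theta} holds with $f^\sharp_s=\rho_Z(\beta)f^\circ_s$.
\end{proof}

It remains to recognize the left side of \eqref{eq:theta} as $K'(\phi',f'_s)$.

\section{The Fourier--Jacobi Coefficient}\label{sec:descent}

Consider the complementary Lagrangians
\[
L_1=\spn(b_1,\dots,b_{n-1},p,a_n^\ast,\dots,a_1^\ast),\qquad L_1^-=\spn(a_1,\dots,a_n,p^\ast,b_{n-1}^\ast,\dots,b_1^\ast).
\]
Let $w\in H(F)$ send the displayed basis of $L_1$ to $e_1,\dots,e_{2n}$, and send $L_1^-$ to $\spn(e_1^\ast,\dots,e_{2n}^\ast)$. Let $R$ be the stabilizer of $L_1$ in $U_a$. For $h\in Sp_{2n}^{(2n)}(\A)$ define
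\begin{equation}\label{eq:fprime}
f'_s(h)=\int\limits_{R(F)\backslash U_a(\A)}f^\circ_s(wuh)\,\overline{\theta^\phi(uh)}\,du .
\end{equation}

\begin{proposition}\label{prop:descent}
For $\mathrm{Re}(s)$ large, $f'_s$ is a smooth section of $I'(s)$, holomorphic in $s$, and
\begin{equation}\label{eq:descent}
\int\limits_{[U_a]}E(f^\circ_s)(uh)\,\overline{\theta^\phi(uh)}\,du=E'(f'_s)(h).
\end{equation}
\end{proposition}

We need two lemmas, which are proved in Section~\ref{sec:lemmas}. Let $R_k\subset GL_{2n}$ be the group of upper triangular unipotent matrices whose upper left $k\times k$ block is the identity. For $\xi\in F^k$ define a character of $[R_k]$ by
\[
\psi_\xi(r)=\psi\Big(2\sum_{l\leq k}\xi_l\,r_{l,k+1}-\sum_{l>k}r_{l,l+1}\Big).
\]

\begin{lemma}\label{lem:vanish}
If $1\leq k\leq n$ and $\xi\neq0$, the Fourier coefficient along $(R_k,\psi_\xi)$ vanishes on $\Delta$.
\end{lemma}

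\begin{lemma}\label{lem:twist}
Let $\iota:GL_n^{(n)}(\A)\to GL_{2n}^{(n)}(\A)$ be any continuous homomorphism which lifts $m\mapsto\diag(m,I_n)$, is the identity on $\mu_n$, and maps rational points to rational points. Then the constant terms of $\Delta$ of type $(n,n)$, composed with $\iota$, lie in $\Theta_n|\det|^{(n-1)/2}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:descent}]
For a rational Lagrangian $L=\gamma^{-1}L_0$, with $\gamma\in H(F)$, put $f_L(h)=f^\circ_s(\gamma h)$. Then $E(f_s^\circ)=\sum_Lf_L$, and $f_L$ is left invariant under the elements of $H(\A)$ which fix $L$ pointwise. Let $R_L$ be the stabilizer of $L$ in $U_a$. The $U_a(F)$-orbit of $L$ contributes
\begin{equation}\label{eq:orbit}
\int\limits_{R_L(\A)\backslash U_a(\A)}\ \int\limits_{[R_L]}f_L(ruh)\,\overline{\theta^\phi(ruh)}\,dr\,du
\end{equation}
to the left side of \eqref{eq:descent}. These integrals and their sum inherit absolute and locally uniform convergence from the Eisenstein series, and so do their derivatives in $h$.

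\emph{Step 1: if $L\cap A_n\neq0$, then \eqref{eq:orbit} vanishes.}
Let $k$ be the largest index such that $L$ contains a vector $v\in a_k+A_{k-1}$, where $A_0=0$. If $k=n$, put $v'=v$. If $k<n$, then $a_{k+1}\notin L+A_k=(L\cap A_k^\perp)^\perp$, and we choose $v'\in L\cap A_k^\perp$ with $\langle v',a_{k+1}\rangle=1$. For $c\in\A$, the symplectic map
\[
z_c:e\mapsto e+c\big(\langle v',e\rangle v+\langle v,e\rangle v'\big)
\]
fixes $L$ pointwise. It also fixes $A_k$ pointwise and is the identity on $A_n^\perp/A_k$, so it lies in $U_a(\A)$. By \eqref{eq:weil1}, $\omega(z_c)$ is the scalar $\psi(c)$ if $k<n$, and the scalar $\psi(2c)$ if $k=n$. The substitution $r\mapsto rz_c$ now shows that the inner integral in \eqref{eq:orbit} is zero.

\emph{Step 2: the remaining orbits.}
Suppose that $L\cap A_n=0$. Then $L$ contains a complement to $A_n^\perp$. The group $U_a(F)$ is transitive on the isotropic complements to $A_n^\perp$, so we may assume that this complement is $\spn(a_1^\ast,\dots,a_n^\ast)$. Then $L=\bar L\oplus\spn(a_1^\ast,\dots,a_n^\ast)$ for a Lagrangian $\bar L$ of $W'$. This $\bar L$ is the image of $L\cap A_n^\perp$ in $A_n^\perp/A_n=W'$, so it is an invariant of the orbit. Hence the orbits are represented by the $\gamma^{-1}L_1$ with $\gamma\in Q'(F)\backslash H'(F)$. After the substitution $u\mapsto\gamma^{-1}u\gamma$, the term \eqref{eq:orbit} for $\gamma^{-1}L_1$ becomes $f'_s(\gamma h)$. So the left side of \eqref{eq:descent} is $\sum_\gamma f'_s(\gamma h)$.

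\emph{Step 3: $f'_s$ lies in $I'(s)$.}
The group $U_a$ preserves $L_1^-$. So $wRw^{-1}$ lies in the Levi subgroup $GL_{2n}$, where it equals $R_n$. For $r\in R_n(\A)$, formula \eqref{eq:weil1} reads $\omega(w^{-1}rw)\phi(\xi)=\psi_\xi(r)\phi(\xi)$. In \eqref{eq:fprime}, integrate first over $[R]$ and expand the theta series. By Lemma~\ref{lem:vanish} only the term $\xi=0$ remains, so
\[
f'_s(h)=\int\limits_{R(\A)\backslash U_a(\A)}f^\flat_s(uh)\,\overline{\omega(uh)\phi(0)}\,du,\qquad
f^\flat_s(h)=\int\limits_{[R_n]}f^\circ_s(rwh)\,\psi_0^{-1}(r)\,dr .
\]
The group $Q'$ normalizes $U_a$ and $R$. Replace $h$ by $qh$, with $q$ over $\left(\begin{smallmatrix}m&m'\\&m^\ast\end{smallmatrix}\right)\in Q'(\A)$, and substitute $u\mapsto quq^{-1}$. The measure is multiplied by $|\det m|^{-n}$, which comes from the $n$ rows $a_1,\dots,a_n$ in the columns of $L'$. With \eqref{eq:weil2} we obtain
\[
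f'_s(qh)=\gamma_\psi(q)\,|\det m|^{\frac12-n}\int\limits_{R(\A)\backslash U_a(\A)}f^\flat_s(quh)\,\overline{\omega(uh)\phi(0)}\,du .
\]
The unipotent radical of $Q'$ fixes $L_1$ pointwise, so $f^\flat_s$ and $f'_s$ are left invariant under it. On the Levi part, $q\mapsto wqw^{-1}$ defines a map $\iota$ as in Lemma~\ref{lem:twist}. The integral $f^\flat_s$ is the constant term of type $(n,n)$, followed by a Whittaker integral on the second block. Hence $q\mapsto f^\flat_s(quh)$ lies in $\Theta_n|\det|^{s+\frac{2n+1}2+\frac{n-1}2}$. The integration over $u$ does not lead out of this space, since its isotypic subspaces under a maximal compact subgroup are finite dimensional. Adding the exponents, we find that $q\mapsto f'_s(qh)$ lies in $\Theta_n\gamma_\psi|\det|^{s+\frac{n+1}2}$. This is the defining property of $I'(s)$.
\end{proof}

\begin{proof}[Proof of the identity \eqref{eq:kernel}]
By Proposition~\ref{prop:descent}, $K'(\phi',f'_s)$ is the left side of \eqref{eq:theta}. By Proposition~\ref{prop:theta}, it equals $K_n(f^\sharp_s)$. By Proposition~\ref{prop:chain} and \eqref{eq:K1}, it equals $K(f_s)$ for some section $f_s$.
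\end{proof}

\section{Unramified Data and Nonvanishing}\label{sec:nonzero}

\subsection{Proof of Part (a)}
By \eqref{eq:beta}, the component of $\beta$ outside $S$ is the characteristic function of the integral points. So $f^\sharp_s$ is spherical outside $S$. Each passage from $B_{i+1}$ to $B_i$ writes the current section as a finite sum of sections $\rho_Y(\hat\alpha)f_s$ and applies \eqref{eq:step}. The Dixmier--Malliavin theorem is needed only at the archimedean places, and does not change the level. So we can take these sections $f_s$ spherical outside $S$, and take $\hat\alpha$ to be the characteristic function of the integral points there. Then the same holds for $\alpha$, and $\rho_X(\alpha)f_s$ is spherical outside $S$. \qed

\begin{remark}\label{rem:L}
By (a), $f_s$ is the product of a section over $S$ and the normalized spherical section outside $S$. This is the property needed to apply the unramified doubling computation \cite[Theorem 66]{K}. As in \cite[Theorem 2 and Corollary 1]{L}, for $\varphi\in\overline\pi$ unramified outside $S$, that computation extracts the normalized factor $L^S(ns+\frac12,\pi\times\tau)$ from the common value in \eqref{eq:intro}. We make no claim about \cite[Conjecture 1]{L}, which concerns arbitrary $f'_s$.
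\end{remark}

\subsection{Proof of Part (b)}
Fix $s$ with large real part, and let $\lambda$ be either evaluation at $g=1$ or integration against $\varphi$. Suppose that $\lambda(K'(\phi',f'_s))=0$ for all $f^\circ_s$ and $\phi$. We show that $\lambda(K(f_s))=0$ for all sections $f_s$.

The left side of \eqref{eq:theta} is unchanged when $f_s^\circ$, $\phi$ and $\phi'$ are all translated by the same element of $U_b(\A)$. So the supposed vanishing holds for every translate of $\phi'$, and these span a dense subspace of $\Sch(\A)$. By \eqref{eq:beta}, the corresponding functions $\beta$ span a dense subspace of $\Sch(\A^{n+1})$. Their integrals against the bounded continuous function $(\xi,\eta)\mapsto\lambda\big(K_n(\rho(Z(\xi,\eta))f_s^\circ)\big)$ are zero, so this function is zero. Thus $\lambda\circ K_n=0$, and $\lambda\circ K=0$ by Proposition~\ref{prop:chain}.

It remains to show that $K(f_s)(1)\neq0$ for some section. Let $L_2$ be the Lagrangian spanned by $a_n^\ast+p$, $a_n+p^\ast$, and the $a_k^\ast,b_k^\ast$ with $k<n$. The action on $M_0^\perp/M_0$ shows that its stabilizer $V$ in $B_1$ lies in $U$. So $V$ also preserves the complementary Lagrangian $L_0$, and it is the unipotent radical of type $(2,\dots,2)$ in $GL(L_0)$. As $V$ fixes $a_n^\ast+p$, the character $\psi_U$ restricts to the character of (T3) in the basis $a_1,b_1,\dots,a_n,-p$. Dually, $V$ is such a radical in $GL(L_2)$, with a character of the same kind. By (T3) there is a section $f_s^\circ$ for which the continuous function
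\[
\Phi(b)=\int\limits_{[V]}f_{L_2}(vb)\,\psi(-\chi(vb))\,dv,\qquad b\in V(\A)\backslash B_1(\A),
\]
is not zero.

Let $\varepsilon$ be a smooth function on the compact space of adelic Lagrangians. Then $f_s(h)=\varepsilon(h^{-1}L_0)f^\circ_s(h)$ is a section, and
\[
K(f_s)(1)=\int\limits_{[B_1]}\sum_L\varepsilon(b^{-1}L)\,f_L(b)\,\psi(-\chi(b))\,db
\]
is the integral of $\varepsilon$ against a finite complex measure. Since $V$ is unipotent, the rational Lagrangians in $B_1(\A)L_2$ form a single $B_1(F)$-orbit. Hence the restriction of this measure to $B_1(\A)L_2$ is the image of $\Phi(b)\,db$ under the injection $b\mapsto b^{-1}L_2$. The measure is therefore nonzero, and $K(f_s)(1)\neq0$ for some $\varepsilon$. \qed

\section{Proofs of Lemmas~\ref{lem:vanish} and \ref{lem:twist}}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:vanish}]
We use induction on $k$. After conjugating by an element of $GL_k(F)$, we may assume that $2\xi=(0,\dots,0,-1)$. Expand the coefficient along the $k-1$ entries above the diagonal in column $k$. The nonconstant terms are coefficients along $(R_{k-1},\psi_{\xi'})$ with $\xi'\neq0$. They vanish by induction, and there are none if $k=1$. The remaining term is the constant term of type $(k-1,2n-k+1)$, followed by a Whittaker integral on the second block. That block has size greater than $n$, so this term vanishes by (T1) and (T2).
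\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:twist}]
By (T1) the assertion holds for one such $\iota$. Any two of them differ by a continuous character $\delta:GL_n(\A)\to\mu_n$ which is trivial on $GL_n(F)$. So it suffices to show that multiplication by $\delta$ preserves $\Theta_n$.

The character $\delta$ factors through the determinant. By class field theory \cite[Chapter XIII, \S 5]{W2}, $\delta(m)=(c,\det m)_n$ for some $c\in F^\times$, where $(\ ,\ )_n$ is the global Hilbert symbol. The commutator in $GL_n^{(n)}(\A)$ of $m$ with a scalar matrix $c'I_n$ is $(c',\det m)_n^{\pm2}$, the sign depending on conventions. Indeed, both are characters of $m$, and they agree on the diagonal torus. Since $n$ is odd, we can choose $c'\in F^\times$ so that this commutator is $\delta(m)$. For a form $\theta$ in $\Theta_n$ we then have
\[
\delta(m)\,\theta(m)=\delta(m)\,\theta(c'I_n\cdot m)=\theta(m\cdot c'I_n).
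\]
The right side is a right translate of $\theta$, so it lies in $\Theta_n$.
\end{proof}

\section*{Statement on AI usage}
This paper was written by an AI system.

\end{document}
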